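\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\tG}{\widetilde{G}}

\title{The second Zassenhaus conjecture for $\PSL_n(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the second Zassenhaus conjecture for the simple groups $\PSL_n(q)$, for all $n$ and $q$: every group basis of the integral group ring is conjugate to the group inside the rational group algebra.
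\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}
Let $G$ be a finite group.
A \emph{group basis} of $\bZ G$ is a group of units of augmentation one which is a $\bZ$-basis of $\bZ G$, and the second Zassenhaus conjecture asserts that every group basis is conjugate to $G$ by a unit of $\bQ G$.
Roggenkamp and Scott showed that this fails for certain solvable groups, but for simple groups the question has remained open: see the surveys \cite{Kim, MdR}.
In this paper we answer it for the projective special linear groups.

By a theorem of Kimmerle, Lyons, Sandling and Teague \cite{KLST}, if $G$ is simple then every group basis of $\bZ G$ is isomorphic to $G$.
The conjecture is then a statement about the automorphisms of $\bZ G$ which are \emph{normalized}, in the sense that they preserve the augmentation.
In this form it was proved for $\PSL_2(p)$ by Bleher, Hiss and Kimmerle \cite{BHK}, and by Bleher \cite{Ble} for the simple groups of Lie type of rank one and two, other than those of type ${}^2A_3$ and ${}^2A_4$.
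Our main result removes the restriction on the rank for the linear groups.

\begin{thm}\label{intro}
(Theorem~\ref{main}.)
Let $G=\PSL_n(q)$ be simple.
Then every normalized automorphism of $\bZ G$ is an automorphism of $G$ followed by conjugation by a unit of $\bQ G$, and every group basis of $\bZ G$ is conjugate to $G$ in $\bQ G$.
\end{thm}

A normalized automorphism permutes the conjugacy classes of $G$, and we have to show that this permutation $\tau$ comes from $\Aut(G)$.
Nearly all the difficulty arises when $d=\gcd(n,q-1)>1$.
In this case the natural module is not a representation of $G$, and characteristic polynomials and Jordan types are only defined up to a twist by $d$-th roots of unity.
In Section~\ref{semisimple} we use modules in the defining characteristic to arrange that $\tau$ fixes the semisimple classes.
In Section~\ref{types} we multiply by transvections to show that $\tau$ then preserves each $\PGL_n(q)$-class, and in Section~\ref{splitting} we show that $\tau$ is determined by its action on the $d$ regular unipotent classes.
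This action is not controlled by the character table: for example, the table of $\PSL_3(4)$ is symmetric in its three regular unipotent classes.
We determine it in Section~\ref{local} from the structure of the orders $\bZ_rG$ for suitable primes $r$.

Several of our techniques have precedents.
The use of Brauer characters in the defining characteristic, and of the rigidity of Brauer tree algebras, is due to \cite{BHK, Ble}.
Transvections play the role of the transpositions in Peterson's proof of the conjecture for symmetric groups \cite{Pet}, and Lemma~\ref{partial} is a form of Kronecker's classification of pencils, which also underlies the interlacing theorem of \cite{Tho}.
Lemma~\ref{weiss} adapts the proof of the $F^*$-theorem of Roggenkamp and Scott by means of Weiss's theorem, see \cite{HK}.
Finally, the device of computing an unknown permutation on a degenerate element by writing it as the $\ell$-regular part of a more regular one, which we need at the end of Section~\ref{types}, appears for $p$-adic groups in \cite{SS} and \cite{Dot}.

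\subsection{Notation and conventions.}
Since \cite{Ble} covers $n\le 3$, we assume that $n\ge 4$.
We let $q$ be a power of the prime $p$, and write $V=\bF_q^n$, $\hG=\SL_n(q)$, $G=\hG/Z$ and $\tG=\PGL_n(q)$, where $Z=\mu_d\subset\bF_q^\times$.
The group $\tG/G$ is cyclic of order $d$.
The \emph{class} of an element of $\hG$ is the conjugacy class of its image in $G$.
A \emph{Zsigmondy prime} for $q^m-1$ is a prime modulo which $q$ has order $m$; one exists whenever $q\ge3$ and $m\ge 3$.
We refer to \cite{Hum} for the representations of $\hG$ in characteristic $p$.

\section{The permutation of conjugacy classes.}\label{perm}
Fix a normalized automorphism $\sigma$ of $\bZ G$.
We are free to compose it with automorphisms of $G$.
By the class sum correspondence (see \cite[Section~36]{Seh}), $\sigma$ permutes the class sums, and the resulting permutation $\tau$ of the classes preserves their sizes and commutes with the power maps.
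Hence $\tau$ preserves element orders and class multiplication coefficients, and it commutes with taking semisimple and unipotent parts.
For $g\in\hG$ we write $g'$ for an element of $\hG$ whose class is the image under $\tau$ of the class of $g$.

If a module $M$ has character $\chi$, then its pullback $\sigma^*M$ has character $\chi\circ\tau$.
The same holds for Brauer characters, since they are restrictions of virtual characters.
So $\tau$ permutes the simple $\overline{\bF}_pG$-modules, compatibly with dimensions, duality and composition factors of tensor products.
We say that a class, a class function or a simple module is \emph{fixed} if it is fixed by $\tau$.

The transvections form one class, and the nontrivial elements in the centre of a Sylow $p$-subgroup are transvections.
So this is the only nontrivial unipotent class of size prime to $p$, and it is fixed.

\section{Semisimple classes.}\label{semisimple}

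\subsection{Modules of small spread.}
A weight is a vector $\nu=\sum_{i=0}^{n-1}\nu_i\varepsilon_i\in\bZ^n$ modulo $(1,\dots,1)$, and its \emph{spread} is $\max\nu_i-\min\nu_i$.
The simple $\overline{\bF}_p\hG$-modules are the $L(\lambda)$ whose gaps $\lambda_{i-1}-\lambda_i$ lie in $[0,q-1]$, and the spread of $L(\lambda)$ is that of $\lambda$.
Let $e_i$ be the trace on $\Lambda^i=\Lambda^iV$.
Then $(e_1,\dots,e_{n-1})$ identifies the semisimple conjugacy classes of $\hG$ with $\bF_q^{n-1}$.
We call a monomial $e_{i_1}\cdots e_{i_k}$ \emph{invariant} if $d$ divides $\sum i_j$.

Give $\prod e_i^{a_i}$ the height $\sum a_i\,i(n-i)$.
By highest weight theory, the trace on $L(\lambda)$ is $\prod e_i^{\lambda_{i-1}-\lambda_i}$ plus a combination of monomials of smaller height, and its degree is the spread of $\lambda$.
Conversely, an invariant monomial of degree $k\le q-1$ is a sum of traces of simple $G$-modules of spread at most $k$.

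Let $T_0\subset\hG$ be a Singer subgroup.
It has order $N=(q^n-1)/(q-1)$, and a generator $s_0$ has eigenvalues $\alpha^{q^i}$ with $\alpha$ of order $N$.
Call $\nu$ a \emph{relation} if it is trivial on $T_0$, that is, if $N$ divides $\sum\nu_iq^i$.

\begin{lemma}\label{relations}
A nonzero relation has spread at least $q+1$.
Hence two simple modules of spread at most $q/2$ with the same Brauer character on $T_0$ are isomorphic.
\end{lemma}
\begin{proof}
The relations are generated by the $q\varepsilon_i-\varepsilon_{i+1}$, with indices modulo $n$.
So a nonzero relation has the form $\nu_i=qc_i-c_{i-1}$, where $c$ has maximum $M$ and minimum $m<M$.
If $c_{i-1}<c_i=M$ then $\nu_i\ge(q-1)M+1$, and if $c_{j-1}>c_j=m$ then $\nu_j\le(q-1)m-1$.
This proves the first claim.
It follows that distinct weights of spread at most $q/2$ have distinct restrictions to $T_0$, which gives the second.
\end{proof}

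By \cite[Theorems 4.4 and 5.1]{Lub}, the nontrivial simple modules with $p$-restricted highest weight and dimension less than $n^2$ are, up to duality, $V$, $\Lambda^2$, $S^2V$ (for $p>2$), $\Lambda^3$ (for $6\le n\le 8$), and the nontrivial composition factor of $V\otimes V^*$.
By Steinberg's tensor product theorem, the first and the last of these are determined among all simple modules by their dimensions, up to duality and Frobenius twist.

\begin{lemma}\label{normalize}
Assume $d>1$.
After composing $\sigma$ with an automorphism of $G$, the Brauer character of $V\otimes V^*$ is fixed, and so are the classes of the elements of $T_0$ and of the semisimple elements of a root subgroup $\SL_2(q)$.
\end{lemma}
\begin{proof}
Composing with a field automorphism, we may assume that the Brauer character of $V\otimes V^*$ is fixed.
Then $s$ and $s'$ have the same eigenvalues on $V\otimes V^*$, for all semisimple $s$.

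The semisimple elements of $\SL_2(q)$ are, up to conjugacy, the semisimple parts of the products of two transvections.
So if $s$ has eigenvalues $a,a^{-1},1,\dots,1$, we can take $s'$ with eigenvalues $b,b^{-1},1,\dots,1$.
Lifting $a$ and $b$ to complex roots of unity, the numbers $a+a^{-1}+n-2$ and $b+b^{-1}+n-2$ are nonnegative and have the same square.
Hence $b=a^{\pm1}$.

The order of $s_0'$ is divisible by a Zsigmondy prime for $q^n-1$, so $s_0'$ is irreducible.
It has an eigenvalue $\beta$ with $\beta^{q-1}=\alpha^{q^h-1}$ for some $0<h<n$.
The graph automorphism replaces $h$ by $n-h$, so we may assume $h\le n/2$.
If $h=1$ then $\beta\in Z\alpha$ and we are done.
Assume $h\ge2$.
Since $\beta^{q^2-1}$ is an eigenvalue of $s_0$ on $V\otimes V^*$, there is a relation
\[
\varepsilon_h+\varepsilon_{h+1}-\varepsilon_0-\varepsilon_1-\varepsilon_i+\varepsilon_j .
\]
It is nonzero with entries in $[-2,2]$.
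As $q\ge3$, Lemma~\ref{relations} forces $q=3$, $i\in\{0,1\}$ and $j\in\{h,h+1\}$.
So $n$ is even and $N$ divides $3^hy-x$ for some $x,y\in\{5,7\}$.
For $n\ge6$ this is impossible, since $0<3^hy-x<N$.
For $n=4$ we have $h=2$, and the images of $s_0'$ and $s_0$ in $G$ have the orders of $\alpha^8$ and $\alpha^2$, namely $5$ and $20$.
This is impossible too.
\end{proof}

In the next two lemmas we assume that $\sigma$ satisfies the conclusion of Lemma~\ref{normalize}.

\begin{lemma}\label{smallspread}
Let $L$ be a simple $G$-module of spread at most $k\le q-1$, and let $\sigma^*L=L(\mu)$.
Then every difference $\mu_i-\mu_j$ lying in $[0,q-1]$ is at most $k$.
If $2k\le q-1$, then $L$ is fixed.
\end{lemma}
\begin{proof}
The modules $L$ and $L(\mu)$ have the same composition factors on every root subgroup $\SL_2(q)$, and these have highest weight at most $k$.
If $0\le\mu_i-\mu_j\le q-1$, the highest weight vector of $L(\mu)$ gives such a factor with highest weight $\mu_i-\mu_j$.
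This proves the first claim, which applies in particular to the gaps of $\mu$.
If $2k\le q-1$, it gives $\mu_0-\mu_j\le k$ by induction on $j$, and we conclude by Lemma~\ref{relations}.
\end{proof}

\subsection{The case $d=q-1$.}
If $d<q-1$ then $2d\le q-1$, and Lemma~\ref{smallspread} will suffice.
Otherwise we first treat the classes in general position.

\begin{lemma}\label{generic}
Assume $d=q-1\ge3$.
Then the invariant monomials of degree less than $d$ are fixed.
The class of a semisimple element $s$ is fixed if at most one of the $e_i(s)$ vanishes.
\end{lemma}
\begin{proof}
\emph{Step 1.} We show that the class of $s$ is fixed if no $e_i(s)$ vanishes.
Put $t_i=e_i(s')/e_i(s)$.
Since $Z=\bF_q^\times$, it suffices to prove that $t_i=t_1^i\ne0$.
If $q\ge7$, the invariant monomials of degree at most three are fixed by Lemma~\ref{smallspread}.
So $t_it_{n-i}=1$ and $t_1t_it_{n-i-1}=1$, and the claim follows.

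Let $q\in\{4,5\}$.
If $d$ divides $i+j$, then the composition factors of $\Lambda^i\otimes\Lambda^j$ are fixed, except possibly when $q=4$ and $|i-j|=1$.
For $q=5$ this is Lemma~\ref{smallspread}.
For $q=4$ and $i\le j$, there are multiples $a,b$ of $3$ with $i\le a\le b\le j$ and $a+b=i+j$, and by Pieri's rule the factors in question occur in $\Lambda^a\otimes\Lambda^b$.
Since $\Lambda^a$ and $\Lambda^b$ are fixed, $\tau$ permutes the factors of $\Lambda^a\otimes\Lambda^b$.
They have spread at most two, so they are fixed by Lemma~\ref{relations}.

Next let $\chi$ be the Brauer character of $V\otimes V\otimes\Lambda^{n-2}$.
Apart from $L(2,0,\dots,0,-1,-1)$, its constituents occur in $\Lambda^2\otimes\Lambda^{n-2}$, and they are fixed and self-dual.
Furthermore $\chi+\overline\chi$ is the character of $\Lambda^2(V\otimes V^*)\oplus(\Lambda^2\otimes\Lambda^{n-2})^{\oplus2}$, which is fixed.
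So $\chi\circ\tau$ is $\chi$ or $\overline\chi$.
In the second case $\chi=\overline\chi$ on $T_0$, so there is a relation
\[
(2\varepsilon_0-\varepsilon_1-\varepsilon_2)+(2\varepsilon_a-\varepsilon_b-\varepsilon_c)
\]
with $a,b,c$ distinct.
It is nonzero, and Lemma~\ref{relations} forces $a=0$.
If $q=5$ it also forces $\{b,c\}=\{1,2\}$, and then $N\ge156$ divides $56$.
If $q=4$, subtracting $4\varepsilon_0-\varepsilon_1$ leaves a nonzero relation of spread at most two.
Both are absurd, so $\chi$ is fixed and $t_1^2t_{n-2}=1$.
Hence $t_2=t_1^2$, and the equations $t_it_j=1$ found above, together with $t_i=1$ for $d\mid i$, give $t_i=t_1^i$ for all $i$.

\emph{Step 2.} Let $L(\lambda)$ be a simple $G$-module of spread at most $q-2$, and let $\sigma^*L(\lambda)=L(\mu)$.
By Lemma~\ref{smallspread}, all gaps of $\lambda$ and $\mu$ are at most $q-2$.
By Step~1, the traces on the two modules agree on $(\bF_q^\times)^{n-1}$, so they become equal polynomials after replacing each $e_i^{q-1}$ by $1$.
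This substitution lowers heights and does not affect the two leading monomials.
Hence $\lambda=\mu$, and the first assertion follows.

\emph{Step 3.} If at most one $e_i(s)$ vanishes, then one of $e_1e_{n-1}$, $e_1e_2$ and $e_{n-1}e_{n-2}$ is nonzero at $s$.
In the first case $t_1\ne0$ and $t_{n-1}=t_1^{-1}$.
Each $e_j$ can be made invariant by multiplying by $e_1^h$ or $e_{n-1}^h$ with $h\le d/2$, and the product has degree less than $d$.
So $e_j(s')=t_1^je_j(s)$ for all $j$.
In the second case the monomial $e_1^{d-2}e_2$ shows that $t_1\ne0$, and we reach the same conclusion using $e_je_1^h$ with $h\le d-2$ when $j\not\equiv1\bmod d$, and $e_je_2e_1^{d-3}$ when $j\equiv1\bmod d$.
The third case is symmetric to the second.
\end{proof}

\begin{pp}\label{ssfixed}
After composing $\sigma$ with an automorphism of $G$, all semisimple classes are fixed.
\end{pp}
\begin{proof}
If $d=1$ we can arrange that $V$ is fixed, and this suffices.
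Otherwise we apply Lemma~\ref{normalize}.
Put $F_s(X)=\det(1-sX)$.
The invariant monomials of degree less than $d$ are fixed, by Lemmas~\ref{smallspread} and~\ref{generic}.
Hence the elementary symmetric functions of degree less than $d$ in the polynomials $F_s(zX)$, $z\in Z$, are the same for $s$ and $s'$.
We will prove the same for $\sum_zF_s(zX)^d$.
Since $p\nmid d$, Newton's identities then show that $\prod_z(Y-F_s(zX))=\prod_z(Y-F_{s'}(zX))$, so that $F_{s'}(X)=F_s(zX)$ for some $z$, as required.

If $d<q-1$ the claim follows from Lemma~\ref{smallspread}.
Assume $d=q-1$, and let $A_j$ be the part of degree $j$ in the quotient of the symmetric algebra of $V$ by the $q$-th powers of vectors.
Its weights have spread at most $q-1$, and $\sum_j\mathrm{tr}(s,A_j)X^j=F_s(X)^{q-1}$.
So it suffices to prove that the composition factors of the $A_j$ with $d\mid j$ are fixed.
These are the composition factors of the permutation module on the hyperplanes of $V$.
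Its ordinary character is fixed, because $G$ has a unique irreducible character of degree $(q^n-q)/(q-1)$ (see \cite{TZ}, and the Atlas for $\PSL_4(3)$).
So $\tau$ permutes these factors.

If $q\ge4$ and $L$ is one of them, the difference of the traces on $L$ and $\sigma^*L$ is a polynomial of degree at most $q-1$ which, by Lemma~\ref{generic}, vanishes at all points with at most one zero coordinate.
Vanishing on $(\bF_q^\times)^{n-1}$ forces it to have the form $\sum c_i(1-e_i^{q-1})$, and the other points give $c_i=0$.
Hence $L$ is fixed.

If $q=3$, the nontrivial factors are the $A_{2j}$ for $0<j<n$, which are simple of highest weight $(2^j,0^{n-j})$.
The only self-dual one is $A_n$, so it is fixed.
The only other vector in $\{0,1,2\}^n$ with the same restriction to $T_0$ as $(2^j,0^{n-j})$ is the vector of digits of $3^j-1+N$, whose sum is $n$.
So $\sigma^*A_{2j}$ is $A_{2j}$ or $A_n$, and all the $A_{2j}$ are fixed.
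\end{proof}

From now on we assume that all semisimple classes are fixed.

\section{Jordan types.}\label{types}

\subsection{Partial maps.}
In Sections~\ref{types} and~\ref{splitting}, a \emph{prime polynomial} is a monic irreducible $P\ne X$ in $\bF_q[X]$.
The conjugacy class of an invertible linear map is given by its \emph{type}, a function $\lambda$ from prime polynomials to partitions, which we regard as Young diagrams.
The \emph{length} of $\lambda$ is its total number of boxes, and its \emph{tail} $\lambda^-$ is obtained by deleting the largest part $\lambda_1(P)$ of each $\lambda(P)$.
We write $\nu\prec\lambda$ if $\lambda^-(P)\subset\nu(P)\subset\lambda(P)$ for all $P$.
By \cite[II.4]{Mac}, this holds if and only if an $\bF_q[X]$-module of type $\lambda$ has a submodule of type $\nu$ with cyclic quotient.
The group $Z$ acts on prime polynomials and on types by multiplying roots.

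A \emph{partial map} is an injective linear map $\varphi:H\to V$, where $H\subset V$ is a hyperplane.
Its \emph{core} is the largest $\varphi$-stable subspace $W\subset H$, and its type is that of $\varphi|_W$.

\begin{lemma}\label{partial}
Let $\varphi$ have core $W$ of codimension $m$.
There is a vector $v$ such that $v,\varphi v,\dots,\varphi^{m-1}v$ are defined and form a basis of a complement to $W$.
Partial maps of the same type are conjugate under $\GL(V)$, and one of type $\nu$ extends to an automorphism of $V$ of type $\lambda$ if and only if $\nu\prec\lambda$.
\end{lemma}
\begin{proof}
Put $H_0=V$ and $H_{i+1}=\varphi^{-1}(H_i)$.
Since $\varphi$ embeds $H_i/H_{i+1}$ in $H_{i-1}/H_i$, this chain decreases in steps of dimension one until it reaches $H_m=W$.
Any $v\in H_{m-1}\smallsetminus W$ has the required property, and the conjugacy statement follows.
For any extension of $\varphi$, the module $V/W$ is generated by $v$.
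Conversely, if $W$ is a proper submodule with cyclic quotient, then it is the core of the restriction to the kernel of a generator of $(V/W)^*$.
\end{proof}

\begin{lemma}\label{filler}
For $m\ge2$ there is a prime polynomial of degree $m$ with any given nonzero constant term.
For $m\ge3$ it can be chosen outside any given $Z$-orbit.
\end{lemma}
\begin{proof}
There are $1+q+\dots+q^{m-1}$ elements of given norm in $\bF_{q^m}$.
At most $q+\dots+q^{\lfloor m/2\rfloor}$ lie in proper subfields, and a $Z$-orbit accounts for at most $m(q-1)\le q^{m-1}$ roots.
\end{proof}

\subsection{Induction on the length.}
Say that the type $\lambda$ of an element of $\hG$ is \emph{stable} if $\tau$ preserves the set $\Cl(\lambda)$ of classes of the elements of type $\lambda$.
We will prove that all types are stable.
Throughout this subsection, $g\in\hG$ is a non-semisimple element of type $\lambda$, and we assume that all types of smaller length are stable.
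By Proposition~\ref{ssfixed} we can choose $g'$ with the same characteristic polynomial as $g$.
Let $\lambda'$ be its type, and put $f(P)=|\lambda(P)|=|\lambda'(P)|$.
We have to prove that $\lambda'\in Z\lambda$.

\begin{lemma}\label{deck}
Let $\nu$ be a type of dimension $n-m$, with $m\ge2$, which is supported on $Z\cdot\mathrm{supp}(f)$ and has at least two boxes fewer than $\lambda$.
Assume that the members of $\mathrm{supp}(f)$ of degree at least $m$ lie in one $Z$-orbit, and that $m\ge3$ if there are any.
Then $\nu\prec z\lambda$ for some $z\in Z$ if and only if $\nu\prec z\lambda'$ for some $z\in Z$.
\end{lemma}
\begin{proof}
Let $C,C'\subset\hG$ be the preimages of the classes of $g$ and $g'$, and let $\Delta$ be the average of $1_C-1_{C'}$ under conjugation by $\GL(V)$.
If $y\in\hG$ has a stable type, then the invariance of the class multiplication coefficients gives $\sum_t\Delta(yt)=0$, where $t$ runs over the transvections.
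For a partial map $\varphi$, let $\Delta^\flat(\varphi)$ be the sum of $\Delta$ over the extensions of $\varphi$ in $\hG$.
By Lemma~\ref{partial} this only depends on the type of $\varphi$, and it suffices to prove that $\Delta^\flat(\nu)=0$.

The hypotheses pass to the types contained in $\nu$, so we argue by induction on $\nu$.
By Lemma~\ref{filler} there is a prime polynomial $Q\notin Z\cdot\mathrm{supp}(f)$ of degree $m$ such that the direct sum $y$ of a map of type $\nu$ and the companion matrix of $Q$ has determinant one.
Its type is stable and $\Delta(y)=0$.
Hence
\[
\sum_H\Delta^\flat(y|_H)=\frac{q^n-1}{q-1}\Delta(y)+\sum_t\Delta(yt)=0 .
\]
The type of $y|_H$ either involves $Q$, in which case the term vanishes, or is contained in $\nu$.
Since $\nu$ itself occurs, the inductive hypothesis gives $\Delta^\flat(\nu)=0$.
\end{proof}

Since $g$ is not semisimple, $\nu=\lambda^-$ satisfies the hypotheses: all members of $\mathrm{supp}(f)$ have degree less than $m$.
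So $(z\lambda')^-\subset\lambda^-$ for some $z$.
By symmetry the two tails have the same length, and therefore
\begin{equation}\label{tails}
(\lambda')^-\in Z\lambda^- .
\end{equation}
It remains to show that the tails can be matched by an element of $Z$ which preserves $f$.

Call $P$ \emph{thick} for $\lambda$ if $\lambda_1(P)\ge2$, and let $O$ be a $Z$-orbit of prime polynomials on which $\lambda\ne\lambda'$.
Then $O$ contains a thick $P$, since otherwise the tails of $\lambda$ and $\lambda'$ on $O$ would both have the largest length allowed by $f$, and both types would consist of columns.
It also contains at least two members of $\mathrm{supp}(f)$, since a partition is determined by its size and its tail.
Hence
\begin{equation}\label{room}
\textstyle\sum_{P\in O}\lambda_1(P)\ge3 .
\end{equation}

\begin{lemma}\label{oneorbit}
Some $z\lambda'$ agrees with $\lambda$ on $O$, unless the whole support of $\lambda$ consists of two members of $O$, at which $\lambda$ takes the values $(2)$ and $(1,1)$.
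\end{lemma}
\begin{proof}
We restrict all functions to $O$, and replace $Z$ by its quotient acting simply transitively on $O$.
Assume that no translate of $\lambda'$ equals $\lambda$.
We will use the following test, and the one obtained by exchanging $\lambda$ and $\lambda'$.
\begin{quote}
If $\nu\prec\lambda$ has at least two boxes fewer than $\lambda$, then $\nu\prec\mu$ for a translate $\mu=v\lambda'$.
One box is enough if the original type has support outside $O$.
\end{quote}
This follows from Lemma~\ref{deck} upon extending $\nu$ by the tail outside $O$, because all members of $\mathrm{supp}(f)$ then have degree less than $m$.

\emph{Step 1.} Let $P$ be thick for $\lambda$, and apply the test after removing two boxes at $P$.
Then $vf\ge f$ away from $P$.
If $vf=f$, then $\mu=\lambda$ away from $P$, and by~\eqref{tails} also at $P$, which is excluded.
So $v\ne1$ and $(vf)(P)<f(P)$.
Writing $S_j=\{f\ge j\}$, we find that $S_j\smallsetminus vS_j\subset\{P\}$ for all $j$, with equality for $j=f(P)$.
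In particular $S=S_{f(P)}$ has trivial stabilizer.
If $P'$ is thick for $\lambda$ or for $\lambda'$, the same argument gives $v'\ne1$ with $S\smallsetminus v'S\subset\{P'\}$, and so $P'\in S$.
By symmetry, $f$ takes the same value $j\ge2$ at all thick polynomials of $\lambda$ and of $\lambda'$.
Thus $\lambda=\lambda'$ wherever $f\ne j$, and by~\eqref{tails} the functions $\lambda$ and $\lambda'$ take each value equally often.

\emph{Step 2.} Let $Y$ be a set of thick polynomials for $\lambda$ with $\sum_{P\notin Y}\lambda_1(P)\ge2$.
Apply the test with $\nu=\lambda$ on $Y$ and $\nu=\lambda^-$ elsewhere.
By Step~1 we have $\mu=\lambda$ on $Y$.
Elsewhere $\mu^-\subset\lambda^-$, so $\mu^-=\lambda^-$ everywhere.
We claim that $\mu$ and $\lambda$ do not have the same thick polynomials.
Otherwise they would agree wherever either has size at least two, so $vS=S$ and $v=1$.
Then $\mu$ and $\lambda$ would have the same sizes and tails, and would be equal.

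In particular $Y$ cannot consist of all thick polynomials.
So at most one member of $\mathrm{supp}(f)$ is not thick for $\lambda$; call it $P_0$ if it exists.

\emph{Step 3.} Assume that there are at least two thick polynomials.
For each thick $P$, apply Step~2 to the set of all the others.
We obtain a translate $\mu_P$ with tail $\lambda^-$, which agrees with $\lambda$ at the other thick polynomials, is not thick at $P$, and takes the value $\lambda(P)$ at some $P^*$ that is not thick for $\lambda$.
The $\mu_P$ are distinct, so the stabilizer $Z_0$ of $\lambda^-$ is nontrivial.
As $\lambda^-$ is not empty (otherwise $\lambda=\lambda'$), it is nonempty at two polynomials at least, hence at some thick $P$.
Then it is nonempty at $P^*$, so $P_0$ exists and $\lambda^-(P_0)\ne\emptyset$.

Now take $P\in Z_0P_0\smallsetminus\{P_0\}$.
It is thick with the same tail as $P_0$, so $P^*=P_0$, $\mu_P(P)=\lambda(P_0)$ and $0<f(P_0)<j$.
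Since $f$ takes the value $f(P_0)$ only once, $\mu_P=v\lambda'$ with $vP_0=P$.
So $v\in Z_0$ and $(\lambda')^-=\lambda^-$, whence $\lambda'=\lambda$, a contradiction.

\emph{Step 4.} Thus $\mathrm{supp}(f)=\{P,P_0\}$ with $P$ thick.
By Step~1, $\lambda'$ is obtained by exchanging the two values of $\lambda$, so $f(P_0)=j$.
Remove a box at $P_0$, and if $j\ge3$ also remove one at $P$ in such a way that $P$ remains thick.
Outside the exceptional case of the lemma the test applies.
It gives a translate $\mu$ which is thick at $P$ and nonempty at $P_0$.
Then $\mu=\lambda$, a contradiction.
\end{proof}

\begin{pp}\label{typesfixed}
All types are stable.
Equivalently, $\tau$ preserves each $\tG$-orbit of classes of $G$.
\end{pp}
\begin{proof}
We keep the notation of the induction, and assume first that we are not in the exceptional case of Lemma~\ref{oneorbit}.
For each orbit $O$ consider the cosets
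\[
A_O=\{z\in Z: (z\lambda')^-=\lambda^-\text{ on }O\},\qquad B_O=\{z\in Z: zf=f\text{ on }O\}.
\]
We need an element common to all of them.
Since $Z$ is cyclic, the Chinese remainder theorem reduces this to showing that they meet pairwise.
The $A_O$ meet by~\eqref{tails} and the $B_O$ contain $1$, so it remains to consider $A_O\cap B_{O'}$ when $\lambda\ne\lambda'$ on $O$.
For $O'=O$ we apply Lemma~\ref{oneorbit}.
For $O'\ne O$, let $\nu=\lambda$ on $O'$ and $\nu=\lambda^-$ elsewhere.
By~\eqref{room} Lemma~\ref{deck} applies, and gives $z$ with $\lambda\subset z\lambda'$ on $O'$ and $(z\lambda')^-\subset\lambda^-$ on $O$.
Counting boxes, both inclusions are equalities, so $z\in A_O\cap B_{O'}$.

In the exceptional case, the two polynomials have degree $a=n/4$.
If $q^a+1$ is a power of $2$, then $a=1$, $q\equiv3\bmod4$ and $d=2$, and $-1\in Z$ exchanges $\lambda$ and $\lambda'$.
Otherwise let $\ell$ be an odd prime dividing $q^a+1$.
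It does not divide the order of $g$.
The centralizer of $g$ contains a group $\SL_2(q^a)$ acting on the component of type $(1,1)$; let $x$ be an element of order $\ell$ in it.
The type of $gx$ has length three, so it is stable.
Since $g$ is the $\ell$-regular part of $gx$, it is a power of $gx$, and $\lambda$ is stable too.
\end{proof}

\section{Splitting of classes.}\label{splitting}
Let $o(\lambda)$ be the greatest common divisor of $q-1$ and all the parts of $\lambda$.
The determinants of the elements of $\GL(V)$ centralizing an element of type $\lambda$ are the $o(\lambda)$-th powers.
So $\Cl(\lambda)$ is a transitive $\tG/G$-set with at most $o(\lambda)$ elements, with equality when $\lambda$ is unipotent.
Since taking unipotent parts does not change $o(\lambda)$, it identifies $\Cl(\lambda)$ with $\Cl(\kappa)$ for a unipotent type $\kappa$, compatibly with $\tG$ and $\tau$.
We regard unipotent types as partitions, and write $\cT=\Cl((n))$ for the set of regular unipotent classes.
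It is a torsor under $\tG/G$.

\begin{pp}\label{linked}
For every $\lambda$ there is a map $\cT\to\Cl(\lambda)$ commuting with $\tG$ and $\tau$.
\end{pp}
\begin{proof}
Let $u$ be unipotent of type $\kappa$, and let $\mu$ be another type.
Suppose that there is a unique class in $\Cl(\mu)$ which contains the image of $ut$ for the largest number of transvections $t$.
Sending the class of $u$ to it defines a map $\Cl(\kappa)\to\Cl(\mu)$ commuting with $\tG$ and $\tau$.
We apply this twice.
The elements $ut$ are the extensions in $\hG$, other than $u$, of the partial maps $\varphi=u|_H$, and we use the notation $W,m,v$ of Lemma~\ref{partial}.

Assume first that $\kappa$ has at least two parts and $\kappa_1>o=o(\kappa)$.
Choose a prime polynomial $P$ of degree $\kappa_1/o$ whose roots have norm one, and let $\mu(X-1)=\kappa^-$ and $\mu(P)=(o)$.
If $\varphi$ has an extension of type $z\mu$, then $z=1$ and $\varphi$ has type $\kappa^-$.
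So $H$ is the kernel of a functional generating a submodule of $V^*$ of maximal dimension $\kappa_1$.
Such a submodule is a direct summand, so the centralizer of $u$ is transitive on these $H$, and it acts trivially on $\Cl(\mu)$.
For fixed $H$, an extension of type $\mu$ is determined by its invariant complement to $W$.
So these extensions are conjugate under the maps which are the identity on $W$ and send $\varphi^iv$ to $\varphi^i(v+w)$, for $w\in W$.
These have determinant one.
Hence exactly one class of $\Cl(\mu)$ occurs, and the resulting map is bijective because both sets have $o$ elements.
The unipotent part of $\mu$ is obtained from $\kappa$ by breaking $\kappa_1$ into parts equal to $o$.
By induction, we are reduced to $\lambda=(o^{n/o})$ with $o\mid d$ and $o<n$.

Now let $u$ be regular.
If $n=2o$, let $\mu(P)=(o)$ for some $P$ of degree two.
Otherwise let $\mu(X-1)=\mu(P)=(o)$ for some $P$ of degree $n/o-1$.
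In both cases the roots of $P$ are to have norm one, and the unipotent part of $\mu$ is $(o^{n/o})$.
If $y$ is $u$ or has type in $Z\mu$, choose a cyclic vector $x$ and put
\[
\iota(y)=\det(x,yx,\dots,y^{n-1}x)\in\bF_q^\times/(\bF_q^\times)^o .
\]
Then $\iota$ classifies the elements of type $\mu$ up to $\hG$-conjugacy, and $\iota(zy)=z^{n(n-1)/2}\iota(y)$.
If $W=0$, then $\varphi$ has a unique extension $y$ of each type in $Z\mu$, and $\iota(y)=\iota(u)$, as one sees by taking $x=v$.
If $n=2o$ this is the only possibility for $W$, and $z^{n(n-1)/2}$ is an $o$-th power, so only one class occurs.

Let $n>2o$.
We determine, for each $H$, the distribution of $\iota(z^{-1}y)/\iota(u)$ as $y$ runs over the extensions of $\varphi$ of all types $z\mu$.
If $W=0$, we have just seen that it is uniform on a subgroup.
If $W$ has dimension $j>0$, then only $z=1$ occurs, and extensions exist precisely when $j\le o$.
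For such an extension $y$, and also for $y=u$, we can take $x\in v+W$.
If $h$ is the characteristic polynomial of $y$ on $V/W$, then $w=h(y)x$ generates $W$ and
\[
\iota(y)=\det(v,\dots,\varphi^{m-1}v,w,\dots,\varphi^{j-1}w).
\]
Changing the generator $w$ multiplies this by a $j$-th power, and the set of extensions is stable under conjugation by the scalars on $W$.
So the distribution is uniform on the subgroup of $j$-th powers, which is trivial for $j=o$.
Summing over $H$, the value $1$ occurs strictly more often than any other.
\end{proof}

Let $D$ be the largest power of a prime $\ell$ dividing $d$, and let $\cT_D$ be the quotient of $\cT$ with $D$ elements.
By Proposition~\ref{linked} applied to $(D^{n/D})$, the permutation $\tau$ acts on $\cT_D$.
By Proposition~\ref{typesfixed}, it also preserves each $\tG$-orbit in $\Irr(G)$.

\begin{lemma}\label{criterion}
If $\tau$ acts as an element of $\tG$ on some $\tG$-orbit of $D$ irreducible characters, then it acts as an element of $\tG$ on $\cT_D$.
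\end{lemma}
\begin{proof}
We may assume that $\tau$ fixes every character in the orbit.
By Proposition~\ref{linked}, the restrictions of these characters to the sets $\Cl(\lambda)$ give a family of $\tau$-invariant functions on $\cT$, which is stable under translation.
Their common periods form the stabilizer of the characters, which has index $D$.
So they descend to $\cT_D$ and separate its points.
\end{proof}

\section{Regular unipotent classes.}\label{local}
We now prove that $\tau$ acts on $\cT_D$ as an element of $\tG$.
This is clear if $D\le2$, so we assume $D\ge3$.
The arguments apply to every element of the group $\Pi$ of normalized automorphisms which preserve each $\tG$-orbit of classes, and in particular to conjugation by $\tG$.

Given a prime $r$, let $\cO$ be the ring of integers of a large finite extension $K$ of $\bQ_r$.
If $M$ is a projective $\cO G$-module with $\tG$-invariant character, then $\sigma^*M\cong M$.
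So $\sigma$ induces an automorphism of $\End_{\cO G}(M)$, which permutes its irreducible representations over $K$ as $\tau$ permutes the constituents of $M$.
It descends to the quotient order attached to any $\tG$-stable set of constituents.

\subsection{The case $n>D$.}\label{GG}
Let $r\nmid pd$ and let $M$ be the Gelfand--Graev module of $\cO\tG$.
It is multiplicity-free, its constituents $\chi_y$ are indexed by the semisimple conjugacy classes $y$ of $\hG$, and $\Irr(\tG/G)$ can be identified with $Z$ in such a way that $\chi_y\otimes z=\chi_{zy}$.
So $E=\End_{\cO\tG}(M)$ is a ring of functions on these classes, and $\End_{\cO G}(M)=E\rtimes Z$.
By the main theorem of \cite{LS} (there are no bad primes in type $A$), the ring $E$ is the $\cO$-span of the $p$-modular Brauer characters of $\hG$.

Let $y$ have order prime to $r$, and let $P^*$ be an $r$-subgroup of a torus of $\hG$ containing $y$.
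Put $P=\Irr(P^*)$.
The functions $x\mapsto e(yx)$ on $P^*$, for $e\in E$, form a complete local subring of $\cO P$.
If $y$ has an eigenvalue of multiplicity one, then this subring contains the character by which $P^*$ acts on its eigenline, by Hensel's lemma applied to the Brauer lift of the characteristic polynomial.

\begin{pp}\label{big}
If $n>D$, then $\tau$ acts on $\cT_D$ as an element of $\tG$.
\end{pp}
\begin{proof}
Let $\beta$ generate $\bF_q^\times$, and let $y\in\hG$ be semisimple with characteristic polynomial
\[
(X^D-\beta)(X^D-\beta^{-1})(X^D+(-1)^D)^{n/D-2}.
\]
The $\ell$-parts of $\beta$ and $\beta^{-1}$ are distinct and different from $\pm1$, so the stabilizer in $Z$ of this polynomial is $\mu_D$.
Hence $\chi_y|_G$ is the sum of a $\tG$-orbit of $D$ characters.
A root $\alpha$ of $X^D-\beta$ is a simple eigenvalue of $y$, and $\alpha^{q-1}$ generates $\mu_D$, so $\alpha$ has degree $D$.
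Let $r$ be a Zsigmondy prime for $q^D-1$, and let $P^*=\mu_r\subset\bF_q(\alpha)^\times$ act on the corresponding component of $V$.
The element $\alpha^{q-1}\in\mu_D$ sends the class of $yx^q$ to that of $yx$, so $\mu_D$ acts faithfully on $P^*$.

The restriction of $E$ to the classes of the $yx$ is $\cO P$.
The translates of this set by $Z/\mu_D$ have distinct $r$-regular parts, so they belong to distinct maximal ideals of $E$.
Hence the quotient of $E\rtimes Z$ attached to the constituents of the $\chi_{yx}|_G$ is Morita equivalent to $\cO[P\rtimes\mu_D]$.
Its simple modules are the reductions of the $D$ linear characters, which correspond to the constituents of $\chi_y|_G$, and its quiver over the residue field is an oriented cycle of length $D$.
Every element of $\Pi$ therefore acts on these constituents by a rotation of the cycle.
As $\tG$ acts transitively, it induces all rotations, and Lemma~\ref{criterion} applies.
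\end{proof}

\subsection{The case $n=D$.}
We will use the following theorem of Weiss (\cite{Wei}; see \cite[Theorem~1.1]{MSZ} for this form).
If an $\cO$-lattice for a finite $r$-group is free over a normal subgroup, and the fixed points of that subgroup form a permutation module, then the lattice is a permutation module.

Let $P$ be a finite abelian $r$-group and $W\subset\Aut(P)$ a subgroup.
Let $\cH=\bigoplus_{w\in W}\cO P\cdot T_w$ be an $\cO$-order in which $T_1=1$ and $T_w$ is a unit inducing $w$ on $P$.
Let $\epsilon:\cH\to\cO P$ be the coefficient of $T_1$, and assume that $\epsilon(T_vT_w)$ is a unit if $vw=1$ and zero otherwise.
For $v,w\in\Aut(P)$, put $P_{v,w}=\{v(x)w(x)^{-1}:x\in P\}$.

\begin{lemma}\label{weiss}
Let $\sigma$ be an automorphism of $\cH$ fixing the central idempotents of $K\cH$ attached to the $W$-orbits in $\Irr(P)$.
Assume that
\begin{enumerate}
\item[$(*)$] every automorphism of $\Irr(P)$ which normalizes $W$ and preserves all its orbits lies in $W$.
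\end{enumerate}
Then, after composing $\sigma$ with an inner automorphism, the coefficient of $T_v$ in $\sigma(T_w)$ is a multiple of the sum of the elements of $P_{v,w}$, for all $v$ and $w$.
\end{lemma}
\begin{proof}
If $\gamma\in\Aut(P)$ and $y=\sum a_vT_v$ satisfies $yx=\gamma(x)y$ for all $x\in P$, then $a_v$ is a multiple of the sum over $P_{v,\gamma}$.
For $v\ne\gamma$ it follows that $a_vT_v$ lies in the radical of $\cH$.
So it suffices to arrange that $\sigma$ is trivial on $P$.

Let $P\times P$ act on $\cH$ by $(x,x')h=\sigma(x)hx'^{-1}$.
Each factor acts freely.
Since $\sigma$ fixes the idempotent of the trivial character, the first factor acts trivially on the fixed points of the second.
By Weiss's theorem $\cH$ is a permutation module, and so $\cH=\bigoplus h_i\cO P$ with $\sigma(x)h_i=h_i\phi_i(x)$ for some $\phi_i\in\Aut(P)$.
By our assumption on $\epsilon$, there is a unique $h'$ with $\epsilon(h'h_i)=\delta_{i1}$, and uniqueness gives $h'\sigma(x)=\phi_1(x)h'$.
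So $h'h_1$ centralizes $P$, and by the first paragraph it is congruent to $1$ modulo the radical.
Thus $h_1$ is a unit, and we may assume that $\sigma|_P=\phi_1$.
Then $\phi_1$ preserves the $W$-orbits in $\Irr(P)$.
It normalizes $W$, by the first paragraph applied to the units $\sigma(T_w)$.
By $(*)$ it lies in $W$, and we conjugate by the corresponding $T_w$.
\end{proof}

\begin{pp}\label{equal}
If $n=D$ and $(n,q)\ne(4,5),(5,11)$, then $\tau$ acts on $\cT_D$ as an element of $\tG$.
\end{pp}
\begin{proof}
Let $\ell^b$ be the $\ell$-part of $q-1$.
We construct an order $\cH$ satisfying $(*)$, and a character $\theta$ of $P$ whose stabilizer in $W$ is a cyclic group $\langle c\rangle$ of order $n$.

Assume first that $\ell^b=n$ and that $n$ is even or equal to $5$.
Let $y$ have characteristic polynomial $X^n+(-1)^n$, which is $Z$-invariant and has simple roots.
If $n$ is even, these roots satisfy $\alpha^q=-\alpha$, and since $q\ne5$ there is an odd prime $r$ such that the $r$-part $r^a$ of $q+1$ is at least $5$.
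If $n=5$, the roots lie in $\bF_q$, and since $q\ne11$ there is a prime $r\ne5$ such that the $r$-part $r^a$ of $q-1$ is at least $3$.
Let $P^*$ be the Sylow $r$-subgroup of the centralizer of $y$ in $\hG$.
By Section~\ref{GG}, the quotient of $E\rtimes Z$ attached to the $\chi_{yx}$ is $\cH=\cO[P\rtimes Z]$.
We take $W=Z=\langle c\rangle$ and $\theta=1$.
As a $W$-module, $P^*$ is
\[
(\bZ/r^a)[c]/(c^{n/2}+1),\quad\text{respectively}\quad(\bZ/r^a)[c]/(1+c+\dots+c^4).
\]
If $\phi$ is as in $(*)$, we may assume $\phi(1)=1$, so that $\phi(c^i)=c^{ik}$ for some $k$ prime to $n$.
Then $1+2c^k=\phi(1+2c)=c^j(1+2c)$ for some $j$.
Comparing coefficients gives $c^j=1$ and $c^k=c$, which proves $(*)$.

In the remaining cases $\ell^b\ge7$.
Take $r=\ell$, let $T$ and $U$ be the diagonal and upper unitriangular subgroups of $G$, and write $T=P\times T'$ with $P$ its Sylow $\ell$-subgroup.
Let $e$ be the idempotent of the trivial character of $T'U$.
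The projective module $\cO Ge$ is $\tG$-invariant, and by the Bruhat decomposition and the usual quadratic relations, $\cH=e\cO Ge$ has the required form with $W=S_n$ and $T_w=e\dot we$.
The group $\Irr(P)$ consists of the vectors in $(\bZ/\ell^b)^n$ with sum divisible by $n$, modulo the constant vectors, and it is generated by the roots.
Since $\ell^b\ge7$, the roots remain distinct in $\Irr(P)$ and satisfy no new relations of the form $\alpha+\beta=\gamma$.
So an automorphism preserving the $W$-orbits is induced by an automorphism of the root system, and lies in $\pm W$.
But $(2,-1,-1,0,\dots,0)$ is not conjugate to its negative, as one checks by comparing the multiplicities of the entries (when $n=5$ we have $\ell^b\ge25$).
This proves $(*)$.
We take $\theta=(\ell^b/n)(0,1,\dots,n-1)$, which lies in $\Irr(P)$ because $n$ is odd or $\ell^b>n$.
Its stabilizer is generated by an $n$-cycle $c$.

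In both cases $\theta$ occurs in $n$ irreducible representations of $\cH$, once in each.
They form one $\tG$-orbit, and $T_c$ acts on the $\theta$-eigenline of the $k$-th one by $u\xi^k$, for a unit $u$ and a primitive $n$-th root of unity $\xi$.
This is clear in the first case.
In the second it holds because the corner of $K\cH$ at $\theta$ has dimension $n$, and conjugation by $\mathrm{diag}(\beta,1,\dots,1)$, for a generator $\beta$ of $\bF_q^\times$, multiplies the image of $T_c$ in this corner by a primitive $n$-th root of unity.

Let $\pi$ be the permutation of $\bZ/n$ induced by $\sigma$.
For $c^j\ne c$, the order of $P_{c^j,c}$ is divisible by $r$.
When $r=\ell=2$ it is divisible by $4$, because $(c^{j-1}-1)\Irr(P)$ contains a vector with two entries differing by $1$ or $2$, and $\ell^b\ge8$.
Computing the coefficient of $\sigma(T_c)$ on the $\theta$-eigenlines by Lemma~\ref{weiss}, we find that $\xi^{\pi(k)-k}$ is independent of $k$ modulo $r\cO$, and modulo $4\cO$ when $r=\ell=2$.
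The $n$-th roots of unity are distinct modulo this ideal, so $\pi$ is a translation.
As $\tG$ acts transitively it induces all translations, and Lemma~\ref{criterion} applies.
\end{proof}

\subsection{The groups $\PSL_4(5)$ and $\PSL_5(11)$.}
For the two remaining groups we take $r=p=q$.
Write $L(\lambda)$ also for the simple modules of general linear groups, $[j]$ for the $j$-th power of the Teichm\"uller character of $\bF_p^\times$, $\rho_k$ for the cuspidal character of $\GL_2(p)$ attached to the $k$-th power of that of $\bF_{p^2}^\times$, and $\times$ for Harish-Chandra induction.
We will use the following characters and simple modules of $\tG$.
\[
\begin{array}{c|c|c|c|c}
(n,p)&\chi&\chi'&S&U\\ \hline
(4,5)&\rho_3\times\rho_9&[4]\times[3]\times\rho_9&L(4,3,1,0)&L(7,4,1,0)\\
(5,11)&[2]\times[4]\times[6]\times[8]\times[0]&[2]\times[4]\times[6]\times\rho_{98}&L(32,24,16,8,0)&L(32,24,16,9,9)
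\end{array}
\]
The character $\chi$ is irreducible and invariant under twisting by $\Irr(\tG/G)$, so $\chi|_G$ is the sum of an orbit of $n$ characters.

\begin{lemma}\label{mult}
On restriction to $G$, the composition multiplicities satisfy $[\chi:S]\le n$ and $[\chi':U]\le1$.
Furthermore $[\chi':S]\le2$ if $n=4$, and $[\chi':S]\le4$ if $n=5$.
\end{lemma}
\begin{proof}
For a restricted weight $\lambda$, let $\mu=(p-1)\rho+w_0\lambda$, with $\rho$ the half-sum of the positive roots.
The algebraic module $\mathrm{St}\otimes L(\mu)$ has $L(\lambda)$ as a quotient and is projective over $\hG$.
By the linkage principle and Brauer's formula, its summand in the linkage class of $\lambda$ has character $\mathrm{St}\cdot\sum e^\nu$, where $\nu$ runs (with multiplicity) over the weights of $L(\mu)$ that are congruent modulo $p$ to a permutation of $\mu$.
Since $\mathrm{St}\cdot R_T(\theta)=\pm\mathrm{Ind}_T^{\hG}\theta$, the multiplicity of $L(\lambda)$ in a character $\pm R_T(\theta)$ is at most the number of these $\nu$ that restrict to $\theta$ on $T$.
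(This is the usual estimate, see \cite{Hum}.)
For our characters, the last condition says that there is an integer $t$ such that the coordinate $a$ of $\nu$ at each factor $[j]$ satisfies $a\equiv j+t\bmod p-1$, and the coordinates $(a,b)$ at each factor $\rho_k$ satisfy $a+pb\equiv k+(p+1)t\bmod p^2-1$.
We list the possible dominant $\nu$, starting with $\mu$, and all solutions among their permutations.

For $n=4$ and $S$, the dominant weights are $(8,5,3,0)$ and $(5,5,3,3)$.
The solutions for $\chi$ are $(8,5,0,3)$, $(5,8,3,0)$, $(0,3,5,8)$, $(3,0,8,5)$, and those for $\chi'$ are $(5,8,0,3)$, $(0,3,8,5)$.
For $U$, the only dominant weight is $(5,2,1,0)$ and the only solution is $(1,0,5,2)$.

For $n=5$ and $S$, the only dominant weight is $(8,6,4,2,0)$.
The solutions for $\chi$ are the five cyclic shifts of $(0,2,4,6,8)$, and those for $\chi'$ are $(0,2,4,8,6)$, $(4,6,8,2,0)$, $(6,8,0,4,2)$, $(8,0,2,6,4)$.
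For $U$, the dominant weights are $(17,7,4,2,0)$, $(15,7,6,2,0)$, $(13,7,6,4,0)$, $(11,7,6,4,2)$, and the only solution is $(0,2,4,7,17)$.

All solutions are permutations of $\mu$, so they have multiplicity one.
\end{proof}

\begin{pp}\label{small}
If $(n,q)=(4,5)$ or $(5,11)$, then $\tau$ acts on $\cT$ as an element of $\tG$.
\end{pp}
\begin{proof}
We induce from the upper triangular parabolic subgroup with Levi factor $\GL_2\times\GL_2$, respectively $\GL_1^3\times\GL_2$.
The invariants of its radical in $L(\lambda)$ form the simple module of highest weight $\lambda$ for the Levi factor.
By Frobenius reciprocity, a module with this simple head induces to one with simple head $L(\lambda)$, provided that no gap of $\lambda$ between two blocks is divisible by $p-1$.
This holds for $S$ and $U$.

For $p=5$, the reductions of $\rho_3$, $\rho_9$ and $[4]\times[3]$ are $L(4,3)+L(2,1)$, $L(1,0)+L(3,2)$ and $L(4,3)+L(7,4)$.
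For $p=11$, those of $[8]\times[0]$ and $\rho_{98}$ are $L(8,0)+L(10,8)$ and $L(8,0)+L(9,9)$.
In each case either factor is the head of a lattice.
If $n=4$, let $N$ be induced from $L(4,3)\otimes\overline\rho_9$, where $\overline\rho_9$ is the reduction with head $L(1,0)$.
If $n=5$, let $N$ be induced from $L(2)\otimes L(4)\otimes L(6)\otimes L(8,0)$.
Then $N$ has simple head $S$, it is a quotient of the reduction of a lattice in $\chi$, and it is a submodule of the reduction $\overline\Lambda$ of a lattice $\Lambda$ in $\chi'$ with simple head $U$.
Permuting the blocks does not change the composition factors of an induced module.
Considering the heads of the modules obtained in this way, we see that $N$ contains the factors $S\otimes\det^j$ for $j\in J$, where $J=\{0,-1\}$ if $n=4$ and $J=\{0,2,4,6\}$ if $n=5$.

Now restrict to $G$, and let $e\in\cO G$ be a primitive idempotent attached to $S$.
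Since simple modules are fixed, every element of $\Pi$ can be made to fix $e$ by an inner automorphism.
By Lemma~\ref{mult}, $S$ occurs once in each constituent of $\chi|_G$.
So the image $\Gamma$ of $e\cO Ge$ in these constituents is an order in $K^n$, on which $\Pi$ acts by permuting the coordinates.
We have $eN\cong\Gamma/\mathfrak a$ for an ideal $\mathfrak a$.
Again by Lemma~\ref{mult}, $eN=e\overline\Lambda$ has dimension $|J|$, and $\Lambda$ is the only lattice in $\chi'|_G$ with head $U$, up to isomorphism.
Hence $\sigma^*\Lambda\cong\Lambda$, and $\mathfrak a$ is stable under $\Pi$.

The determinant on $\Gamma/\mathfrak a$ is therefore a linear character of the image of $\Pi$ in $S_n$.
Let $t$ generate $\tG/G$, and multiply it by a unit of $\cO G$ so that it commutes with $e$.
Its eigenvalues on $eN$ are proportional to the $\det(t)^j$ for $j\in J$.
Its action on $eN\cong\Gamma/\mathfrak a$ differs from its action by conjugation by a unit of this local ring, and conjugation is trivial on the residue field.
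So our character takes the value $\prod_{j\in J}\det(t)^j$ at $t$, and this has order $n$.
A subgroup of $S_4$ or $S_5$ which contains an $n$-cycle, and has a linear character faithful on it, is generated by this cycle.
So Lemma~\ref{criterion} applies.
\end{proof}

\section{Group bases.}

\begin{thm}\label{main}
Let $G=\PSL_n(q)$ be simple.
Then every normalized automorphism of $\bZ G$ is an automorphism of $G$ followed by conjugation by a unit of $\bQ G$, and every group basis of $\bZ G$ is conjugate to $G$ in $\bQ G$.
\end{thm}
\begin{proof}
For $n\le3$ this is in \cite{Ble}, so let $n\ge4$.
By Propositions~\ref{ssfixed} and~\ref{typesfixed}, after composing $\sigma$ with an automorphism of $G$ the permutation $\tau$ preserves each $\tG$-orbit of classes.
By Propositions~\ref{big}, \ref{equal} and~\ref{small}, it acts by a translation on each $\cT_D$, hence on their product $\cT$.
Composing with conjugation by an element of $\tG$, we may assume that it is trivial on $\cT$, and then it is trivial by Proposition~\ref{linked}.
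So $\sigma$ fixes the centre of $\bQ G$, and it is inner on $\bQ G$ by the Skolem--Noether theorem.
Finally, a group basis $H$ is isomorphic to $G$ by \cite{KLST}, and an isomorphism $G\to H$ extends to a normalized automorphism of $\bZ G$.
\end{proof}

\end{document}
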